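# Dark-fringe influence and optimal entanglement characterization of Gaussian-path encoded photonic qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon pairs generated by $D$ parallel Gaussian pump beams are usually characterized by coincidence counts at the image and Fourier planes of the crystal. We determine how much entanglement these two measurements can certify when nothing is assumed about the state. For a maximally entangled state of visibility $v$ in white noise, the best previous bound underestimates the fidelity by $2(1-v)/3$ at large $D$, so it is trivial for $v<2/5$. We show that the counts at the dark fringes of the conditional interference pattern reduce this loss to $3(1-v)(2/D)^{1/3}$. The certified fraction of the true Schmidt number therefore tends to one for every $v>0$. A second bound recovers the concurrence up to $O(D^{-2/3})$. We prove that no analysis of the same data can improve either exponent, and we give pump geometries with faster convergence of the fidelity.

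## I. Introduction

High-dimensional entanglement is valuable because it carries more information and withstands more noise than entanglement between qubits [1,2]. To benefit from this robustness one must be able to quantify the entanglement of a noisy state, preferably with measurements that remain simple as the dimension grows.

A convenient source is a nonlinear crystal pumped by several parallel beams [3,4]. Borges, Baldijão, Matoso and Pádua [3] derived its two-photon state from the pump angular spectrum, and measured it with one lens setting for the image plane and another for the Fourier plane. They reported concurrences of 0.97 for qubits and 0.92 for qutrits. These values come from inserting the image-plane populations into a pure-state formula, with the fringes serving as qualitative evidence of coherence. A separable mixture has the same populations, so the values rest on the assumption of purity.

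Fidelity witnesses remove that assumption. Their standard benchmark is

$$
\rho_v=v|\Phi\rangle\langle\Phi|+(1-v)\frac{\mathbb 1}{D^2},\qquad
|\Phi\rangle=\frac1{\sqrt D}\sum_{a=0}^{D-1}|a,a\rangle . \tag{1}
$$

At large $D$, the witness for two mutually unbiased bases [5], still used with spatial sources [6], underestimates the fidelity of $\rho_v$ by $1-v$. With $n_b$ unbiased bases the loss is $(1-v)/(n_b-1)$ [7]. Recent work admits arbitrary bases [8,9], or strings of qubit observables with a fidelity loss that grows as $\log D$ [10]. The exact fidelity is available from complete sets of unbiased bases or from symmetric informationally complete measurements [7], which require much more than a lens.

The closest work is that of Euler and Gärttner [11], who built on Ref. [12] to treat two atoms in a lattice. Their position and momentum measurements are mathematically the same as those of Ref. [3]. Their fidelity bound is the best we know for these data, and it loses $2(1-v)/3$. Is a constant loss the unavoidable price of using only two planes?

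Here we show that it is not. Let $\Delta_F$ be the fidelity of $\rho_v$ minus the smallest fidelity of any state with the same image- and Fourier-plane statistics. Define $\Delta_C$ in the same way for the concurrence. For fixed $0<v<1$ and $D\to\infty$ we prove

$$
[1-o(1)]\,D^{-1/3}\le\frac{\Delta_F}{1-v}\le 3\,(2/D)^{1/3}, \tag{2}
$$

$$
\left[\tfrac16-o(1)\right]D^{-2/3}\le\frac{\Delta_C}{1-v}\le[400+o(1)]\,D^{-2/3}. \tag{3}
$$

The upper bounds come from explicit linear witnesses that are valid for every state. No noise model is assumed and no background is subtracted. The work is theoretical, and we do not reanalyze the counts of Ref. [3].

## II. Theoretical background

The idea is the following. The height of the bright two-photon fringe would give the fidelity if both photons always occupied the same path. Pairs in different paths may also contribute to it, and Ref. [11] subtracts the largest contribution that their populations allow. However, a pair whose photons are $s$ paths apart has only $D-|s|$ possible locations. It behaves as a shorter grating, whose broader peak must spill into the dark fringes of the full grating. Low counts at those fringes thus limit what such pairs add to the bright one.

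### A. The pump angular spectrum and the path state

Consider $D$ pump beams with amplitudes $A_\ell$, separation $d$ and a common Gaussian angular spectrum $\mathcal E$. The transfer of the angular spectrum [3,13] gives the two-photon amplitude

$$
\Psi(q_1,q_2)\propto\sum_{\ell=0}^{D-1}A_\ell\,e^{-i\ell d(q_1+q_2)}\,\mathcal E(q_1+q_2)\,\mathcal G(q_1,q_2), \tag{4}
$$

where $q_1,q_2$ are the transverse momenta and $\mathcal G$ is the phase-matching function. In position space this reads $\sum_\ell A_\ell\,\xi(x_1-\ell d,x_2-\ell d)$, with $\xi$ the Fourier transform of $\mathcal E\mathcal G$.

Let an aperture transmit $D$ adjacent cells of width $d$, centered on the beams. As in the modular-variable description [14], we split each photon's position into a cell index and a position within the cell. The *path state* $\rho$ on $\mathbb C^D\otimes\mathbb C^D$ is obtained by tracing out everything except the cell indices $a$ and $b$. These operations are local and cannot create entanglement.

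If $\xi$ is confined to one cell, the path state is $\sum_\ell A_\ell|\ell,\ell\rangle$, whatever the form of $\mathcal G$. Equal amplitudes and phases give $|\Phi\rangle$. To allow for beam overlap, dephasing and background, we let $\rho$ be arbitrary from now on.

We use the fidelity $F=\langle\Phi|\rho|\Phi\rangle$ and the concurrence [15]

$$
C(\psi)=\sqrt{\tfrac{D}{D-1}\left(1-\operatorname{tr}\rho_1^2\right)}, \tag{5}
$$

where $\rho_1$ is the reduced state of one photon. It is extended to mixed states as a convex roof. For $D=2,3$ it is the quantity used in Ref. [3]. With $k$ the Schmidt number and $\Gamma$ the partial transpose, every state satisfies [16,17]

$$
k\ge\lceil DF\rceil,\qquad \|\rho^\Gamma\|_1\ge DF,\qquad C\ge\frac{DF-1}{D-1}. \tag{6}
$$

All three are equalities for entangled $\rho_v$ [16–18]. In that case $F=v+(1-v)/D^2$ and $C=v-(1-v)/D$.

### B. Dark fringes of the conditional interference pattern

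We call *sector* $s$ the span of the states $|a,b\rangle$ with $a-b=s$. It has dimension $D-|s|$ and projector $\Pi_s$. The image plane gives the populations $P_{ab}$, and hence $P_s=\operatorname{tr}(\Pi_s\rho)$.

Each coincidence at the Fourier plane gives a value of $\theta=d(q_1+q_2)$ modulo $2\pi$. Let $f(\theta)$ be its probability density with respect to $d\theta/2\pi$. For integer $\delta$, the operator $e^{-i\delta\theta}$ translates both photons by $\delta$ cells. Its mean is therefore $\operatorname{tr}(\rho V_\delta)$, where $V_\delta=T_\delta\otimes T_\delta$ and $T_\delta|a\rangle=|a+\delta\rangle$, taken as zero outside the aperture. Thus

$$
f(\theta)=\sum_{|\delta|<D}e^{i\delta\theta}\operatorname{tr}(\rho V_\delta)
=\sum_s\langle u_s(\theta)|\rho|u_s(\theta)\rangle,\qquad
|u_s(\theta)\rangle=\sum_{a-b=s}e^{ia\theta}|a,b\rangle . \tag{7}
$$

This requires no knowledge of the diffraction envelope. It does require calibrated detection, with uniform efficiency over the pattern. As for other witnesses with trusted measurements, calibration errors must be assessed separately [19].

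Let $\theta_n=2\pi n/D$. The pattern of $|\Phi\rangle$ is bright at $\theta_0$ and vanishes at $\theta_1,\dots,\theta_{D-1}$. Writing $u_s=u_s(0)$, we define the bright-fringe signal

$$
B=\frac{f(0)}D=\sum_sB_s,\qquad B_s=\frac{\langle u_s|\rho|u_s\rangle}{D}. \tag{8}
$$

Here $B_0=F$ and $0\le B_s\le P_s$. For a parameter $K\ge1$ we define the dark-fringe signal

$$
N=\frac1D\sum_{n=1}^{D-1}\omega_nf(\theta_n),\qquad
\omega_n=\frac1{1+(K^2-1)\sin^2(\theta_n/2)} . \tag{9}
$$

Parseval's identity gives $\sum_{n=0}^{D-1}f(\theta_n)=D$, so $B+N\le1$. The weights are samples of the Poisson kernel $K^{-1}\sum_{j\in\mathbb Z}r^{|j|}e^{ij\theta}$, with $r=(K-1)/(K+1)$. This kernel has mean $1/K$ and does not increase with $|\theta|$ on $[-\pi,\pi]$. Comparison with its integral gives

$$
\sum_{n=1}^{D-1}\omega_n\le D/K . \tag{10}
$$

We now make the short-grating argument quantitative. Take a vector $\sum_ap_a|a,a-s\rangle$ in a sector $s\ne0$. Regard $p$ as a function on $\mathbb Z_D$, with transform $\hat p_n=\sum_ap_ae^{-ia\theta_n}$. It vanishes on $\sigma=|s|$ consecutive sites. As in signal recovery [20], this ties its Fourier samples together: every real $h$ supported on those sites satisfies $\sum_n\hat h_n^*\hat p_n=0$. Isolating $n=0$ and applying the Cauchy–Schwarz inequality,

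$$
\hat h_0^2\,|\hat p_0|^2\le
\Big(\sum_{n}\frac{|\hat h_n|^2}{\omega_n}\Big)\Big(\sum_{n\ne0}\omega_n|\hat p_n|^2\Big). \tag{11}
$$

By Parseval's identity, the first factor equals $D\sum_a[h_a^2+\tfrac14(K^2-1)(h_{a+1}-h_a)^2]$.

Label the empty sites $j=1,\dots,\sigma$ and choose

$$
h_j=1-\frac{r^j+r^{\sigma+1-j}}{1+r^{\sigma+1}} .
$$

With $h_0=h_{\sigma+1}=0$, this function solves $h_j-\tfrac14(K^2-1)(h_{j+1}-2h_j+h_{j-1})=1$. Multiplying by $h_j$ and summing by parts shows that the first factor in Eq. (11) is $D\hat h_0$. Moreover, $\hat h_0\ge\sigma-2r/(1-r)=\sigma+1-K$. Hence

$$
\sum_{n\ne0}\omega_n|\hat p_n|^2\ge\frac{(\sigma+1-K)_+}{D}\,|\hat p_0|^2,
$$

where $(x)_+=\max(x,0)$. Equation (7) contains no interference between sectors. We may therefore sum over sectors and over a pure-state decomposition of $\rho$, and obtain for every state

$$
N\ge\frac1D\sum_s(|s|+1-K)_+\,B_s . \tag{12}
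$$

## III. Entanglement characterization

### A. Fidelity and Schmidt number

In our notation, the bound of Euler and Gärttner [11] is

$$
F\ge F_{\rm EG}=B-\frac1D\sum_{s\ne0}\Big(\sum_{a-b=s}\sqrt{P_{ab}}\Big)^2 .
$$

For $\rho_v$ one has $B=v+(1-v)/D$ and $P_{ab}=(1-v)/D^2$ for $a\neq b$. This gives

$$
F-F_{\rm EG}=\frac23(1-v)\frac{(D-1)(D-2)}{D^2}. \tag{13}
$$

To do better, multiply Eq. (12) by any $\Lambda>0$ and subtract it from Eq. (8). The coefficient of $B_0=F$ remains one. In the other sectors, drop the terms with negative coefficients and use $B_s\le P_s$. Every state then satisfies

$$
\boxed{\;B-\Lambda N-\sum_{s\ne0}\gamma_sP_s\;\le\;F\;\le\;B\;},\qquad
\gamma_s=\Big[1-\frac\Lambda D(|s|+1-K)_+\Big]_+ . \tag{14}
$$

Suppose that the observed data obey $f(\theta_n)\le\eta$ for $n\ne0$ and $P_s\le\eta/D$ for $s\ne0$. Comparison with an integral gives $\sum_{s\in\mathbb Z}\gamma_s\le2K+D/\Lambda$. Together with Eq. (10), this bounds the width of the interval (14) by

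$$
\eta\Big(\frac\Lambda K+\frac{2K}D+\frac1\Lambda\Big)=3\eta\Big(\frac2D\Big)^{1/3}
\quad\text{for}\quad \Lambda=(D/2)^{1/3},\ K=\Lambda^2 . \tag{15}
$$

For $\rho_v$ we can take $\eta=1-v$, which proves the upper bound in Eq. (2). The same $\eta$ works if part of the white noise is replaced by the dephased state $\Pi_0/D$. By Eq. (6), the data certify

$$
k\ge vD-3\cdot2^{1/3}(1-v)D^{2/3}. \tag{16}
$$

This is a fraction $1-o(1)$ of the true Schmidt number of $\rho_v$ for every fixed $v>0$. The unbiased-basis witness of Ref. [7] needs of order $D^{1/3}$ bases to match it.

The closed form (15) is smaller than Eq. (13) from about $D=200$ on, but the dark fringes already help at much lower dimension. Subtract only $wf(\theta_1)/D$ from $B$, with $w\ge0$, and replace $\gamma_s$ by the largest eigenvalue of

$$
D^{-1}\big(|u_s\rangle\langle u_s|-w|u_s(\theta_1)\rangle\langle u_s(\theta_1)|\big).
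$$

The result is again a lower bound on $F$ for every state. On $\rho_v$ it equals $F_{\rm EG}$ at $w=0$. By first-order perturbation theory, the eigenvalue has derivative $-\sin^2(\pi s/D)/[D(D-|s|)\sin^2(\pi/D)]$ at that point. Since $P_s=(1-v)(D-|s|)/D^2$, the bound has derivative

$$
\frac{1-v}{D}\Big[\frac1{D\sin^2(\pi/D)}-1\Big].
$$

This is positive for $v<1$ and $D>\pi^2$. The dark fringes thus give a strict improvement over Ref. [11] for every $D\ge10$.

The use of point values of $f$ causes no statistical difficulty. By Eq. (7), $B-\Lambda N$ is the mean over all Fourier-plane events of $\sum_{|\delta|<D}Y_\delta e^{-i\delta\theta}$, where

$$
Y_\delta=\frac{1+\Lambda}D-\Lambda\tilde\omega_\delta,\qquad
\tilde\omega_\delta=\frac1D\sum_{n=0}^{D-1}\omega_ne^{i\delta\theta_n}.
$$

The Poisson series shows that the $\tilde\omega_\delta$ are nonnegative, and they sum to $\omega_0=1$ over a period. The averaged function is therefore bounded by $2+4\Lambda$. By Hoeffding's inequality, $O[(1+\Lambda)^2/\zeta^2]$ independent pairs give the lower bound (14) to accuracy $\zeta$ at fixed confidence.

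### B. Concurrence

Equations (6) and (15) recover the concurrence of $\rho_v$ up to $O(D^{-1/3})$. One can go further, because coherent pairs in sectors with small $|s|$ are themselves highly entangled and need not be subtracted in full. For $D\ge500$ and any integer $1\le K\le D/40$, we show that every state satisfies

$$
\boxed{\;C\ge X:=B-200N-\frac{100}D\sum_st_sP_s-\frac{200}D\;},\qquad
t_s=\big[\min(|s|,2K-|s|)\big]_+ . \tag{17}
$$

Since $X$ is affine in $\rho$ and $C$ is a convex roof, it suffices to treat a pure state $\psi$. Define $\mu=\sum_s|s|B_s/D$. From Eq. (12), $B_s\le P_s$ and $t_s+2(|s|-K)_+\ge|s|$ we obtain

$$
\mu\le N+\frac KDB,\qquad X\le B-100\mu-\frac{200}D . \tag{18}
$$

We first show that a product vector $\sum_{ab}y_az_b|a,b\rangle$ cannot have a bright fringe without counts at the dark ones. Both $[f(\theta)+f(-\theta)]/2$ and $D\sum_sB_s\cos s\theta$ are sums of $y_az_by_{a'}^*z_{b'}^*$ over $a-b=a'-b'=s$. Their respective weights are $\cos[(a-a')\theta]$ and $\cos s\theta$. Put $j=a+b'=a'+b$, so that $s=a+a'-j$. The difference of the weights then factorizes, and

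$$
\frac{f(\theta)+f(-\theta)}2-D\sum_sB_s\cos s\theta
=2\sum_j\Big|\sum_a\sin[(a-j/2)\theta]\,y_az^*_{j-a}\Big|^2\ge0 .
$$

Set $\theta=\theta_1$. Since $\omega_1=\omega_{D-1}\ge1/2$ and $\cos s\theta_1\ge1-2\pi|s|/D$, we find $B-2\pi\mu\le N$. With Eq. (18) and $K/D\le1/40$, this gives

$$
B\le\frac{1+2\pi}{1-\pi/20}\,N\le9N\qquad\text{for product vectors.} \tag{19}
$$

Now write $\psi=\varphi+\chi$, where $\varphi$ is the largest term of the Schmidt decomposition. Then $\|\chi\|^2\le1-\operatorname{tr}\rho_1^2\le C^2$. As functions of an unnormalized vector, $\sqrt B$ and $\sqrt N$ are seminorms bounded by its norm. We distinguish three cases.

*Weak entanglement, $C\le1/25$.* Equation (19) for $\varphi$ and two triangle inequalities give $\sqrt{B(\psi)}\le3\sqrt{N(\psi)}+4C$. Hence $B\le25(N+C^2)$, and $X\le B-25N\le25C^2\le C$.

*Intermediate entanglement, $1/25\le C\le2/3$.* By Eq. (18), $X\le B':=\sum_{|s|\le D/100}B_s$. The function $\sqrt{B'}$ is also a seminorm bounded by the norm. The product vector $\varphi$ has $|\langle u_s|\varphi\rangle|\le1$, so $B'(\varphi)\le1/50+1/D\le0.022$. Therefore

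$$
\sqrt{B'(\psi)}\le0.149+C\le\sqrt C .
$$

The last inequality holds at both ends of the interval, and hence throughout by concavity. Again $X\le C$.

*Strong entanglement, $C>2/3$.* We may assume $X>2/3$, so that $1-B<1/3$. Let $M$ be the coefficient matrix of $\psi$. In Schatten norms, $\operatorname{tr}\rho_1^2=\|M\|_4^4$.

The operator $D^{-1}\sum_s|u_s\rangle\langle u_s|$ lies between $0$ and $\mathbb 1$. It maps $\psi$ to a vector whose coefficient matrix $G$ is Toeplitz, with

$$
G_{ab}=g_{a-b},\qquad |g_s|^2=B_s/D,\qquad \|M-G\|_4^2\le\|M-G\|_2^2\le1-B .
$$

The entries of $G^\dagger G$ are bounded in modulus by the autocorrelation of $|g|$. Apply Young's convolution inequality, and then Hölder's inequality with $\nu=1+D\mu$:

$$
\begin{aligned}
\|G\|_4^4&\le D\Big(\sum_s|g_s|^{4/3}\Big)^3
\le D\Big[\sum_s(\nu+|s|)|g_s|^2\Big]^2\sum_{s\in\mathbb Z}\frac1{(\nu+|s|)^2}\\
&\le D\Big(\frac{2\nu}D\Big)^2\Big(\frac1{\nu^2}+\frac2\nu\Big)=8\mu+\frac{12}D .
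\end{aligned}
$$

Convexity gives $(x+y)^4\le(5/2)^3x^4+(5/3)^3y^4$. Using this with the triangle inequality and Eq. (18),

$$
\operatorname{tr}\rho_1^2\le125\mu+\frac{188}D+\frac{125}{81}(1-B)
\le\frac53(1-X)\le1-X^2 .
$$

Thus $C\ge X$, which completes the proof of Eq. (17).

For $\rho_v$, Eq. (10) and $\sum_st_s=2K^2$ give

$$
X\ge v-200(1-v)\Big(\frac1K+\frac{K^2}{D^2}\Big)-\frac{200}D .
$$

The choice $K=\lfloor D^{2/3}\rfloor$ is allowed for large $D$ and proves the upper bound in Eq. (3). We have not optimized the constants in Eq. (17). Its purpose is to fix the exponent, and at present-day dimensions Eqs. (6) and (14) give the better number.

### C. Optimality

To prove the lower bounds in Eqs. (2) and (3), we construct a less entangled state with exactly the statistics of $\rho_v$. The construction moves coherence from sector $0$ to nearby sectors. Fix $0<v<1$, let $D$ be large, and set

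$$
S=\lfloor D^{2/3}\rfloor,\qquad \epsilon=\frac{1-v}{D^2},\qquad \kappa=\frac{D\epsilon}{v}.
$$

We call a term *negligible* if it is smaller than every power of $1/D$, uniformly in its indices.

Since $\kappa S\to0$, we can define nonnegative coefficients $\alpha_i$ by

$$
H(z)=1-\Big(1-\kappa\sum_{s=1}^Sz^s\Big)^{1/2}=\sum_{i\ge1}\alpha_iz^i .
$$

For $a\ge0$, let $\tau_a=\sum_{i>a}\alpha_i$ and $\beta_a=\sqrt{1-\kappa S}+\tau_a\le1$. Then $\sum_a\beta_az^a=[1-H(z)]/(1-z)$. Squaring this series gives

$$
\sum_{a+a'=j-1}\beta_a\beta_{a'}=j-\kappa\sum_{s=1}^S(j-s)_+ . \tag{20}
$$

For large $D$ we have $e\kappa S<1$. Hence $H(1+1/S)\le1$ and $\tau_a\le(1+1/S)^{-a}$, so $\tau_a$ is negligible for $a\ge D^{3/4}$. Differentiating $H$ gives

$$
\sum_a\tau_a=H'(1)\sim\frac{\kappa S^2}4,\qquad
\sum_aa\,\tau_a=\frac{H''(1)}2\sim\frac{\kappa S^3}{12}. \tag{21}
$$

Define the symmetric profile $c_a=\beta_{\min(a,D-1-a)}$ and the vector $|c\rangle=\sum_ac_a|a,a\rangle$. Up to a negligible term, $c_a=\beta_a+\tau_{D-1-a}$. For $0\le\delta<D$, put $j=D-\delta$ and $a'=j-1-a$. Then $c_{a+\delta}=c_{a'}$, and up to negligible terms

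$$
c_ac_{a+\delta}=(\beta_a+\tau_{a'+\delta})(\beta_{a'}+\tau_{a+\delta}).
$$

The product of the two $\tau$ factors is negligible, because their indices add up to at least $D-1$. Summing over $a$ and using Eq. (20),

$$
\langle c|V_\delta|c\rangle=j-\kappa\sum_{s=1}^S(j-s)_++E_\delta,\qquad
|E_\delta|\le2\sum_{a\ge\delta}\tau_a+\text{negligible}. \tag{22}
$$

The first relation defines $E_\delta$ exactly. With $e_\delta=vE_\delta/[D(D-\delta)^2]$, our state is

$$
\rho'=\frac vD|c\rangle\langle c|+\frac\epsilon2\sum_{0<|s|\le S}|u_s\rangle\langle u_s|+R_1+R_2, \tag{23}
$$

where

$$
R_1=\frac vD\sum_a(1-c_a^2)|a,a\rangle\langle a,a|+\frac\epsilon2\Big(\mathbb 1-\sum_{0<|s|\le S}\Pi_s\Big),
$$

$$
R_2=\frac\epsilon2\mathbb 1-\sum_{\delta=1}^{D-1}e_\delta(V_\delta+V_{-\delta}).
$$

*Positivity.* The operator $R_1$ is diagonal and nonnegative, and hence separable. With $|\theta\rangle=\sum_ae^{ia\theta}|a\rangle$,

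$$
R_2=\iint\frac{d\theta\,d\theta'}{(2\pi)^2}\Big[\frac\epsilon2-2\sum_{\delta\ge1}e_\delta\cos\delta(\theta+\theta')\Big]\,|\theta\rangle\langle\theta|\otimes|\theta'\rangle\langle\theta'| .
$$

Terms with $\delta\ge D^{3/4}$ are negligible, and the others have $(D-\delta)^2\sim D^2$. Equations (21) and (22) then give

$$
2\sum_{\delta\ge1}|e_\delta|\le[1+o(1)]\frac{4v}{D^3}\sum_aa\,\tau_a=\left[\tfrac13+o(1)\right]\epsilon<\frac\epsilon2 .
$$

Therefore $R_2$ is positive and separable as well, and $\rho'\ge0$.

*Statistics.* The diagonals of $\rho'$ and $\rho_v$ agree, so $\operatorname{tr}\rho'=1$. For $\delta\ge1$ we have $\langle u_s|V_\delta|u_s\rangle=(j-|s|)_+$ and $\operatorname{tr}(V_\delta V_{-\delta})=j^2$. The second term of Eq. (23) thus cancels the $\kappa$ term of Eq. (22), and $R_2$ cancels $E_\delta$. This leaves

$$
\operatorname{tr}(\rho'V_\delta)=vj/D=\operatorname{tr}(\rho_vV_\delta).
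$$

Give both states the same profile within the cells. An image-plane observable acts on the path index as a diagonal matrix, and a Fourier-plane observable as a combination of the $T_\delta$. Both states commute with $a-b$, so only populations and the $V_\delta$ can have nonzero means among the products of these operators. All joint distributions therefore coincide, even when one photon is detected at each plane.

*Fidelity.* The partial transpose of $|c\rangle\langle c|$ has trace norm $(\sum_ac_a)^2$. By Eq. (21), $\sum_ac_a=D\sqrt{1-\kappa S}+O(D^{1/3})$. For the second term of Eq. (23), the inequality $\|Z^\Gamma\|_1\le D\|Z\|_2$ gives at most $\sqrt S$. The separable terms contribute at most one. Hence

$$
DF(\rho')\le\|\rho'^{\,\Gamma}\|_1\le vD-(1-v)S+O(D^{1/3}).
$$

This proves the lower bound in Eq. (2). Together with Eq. (6), it shows that Eq. (2) also holds with $F$ replaced by $\|\rho^\Gamma\|_1/D$, which settles the rate for the negativity.

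*Concurrence.* The second term of Eq. (23) has trace $W=\epsilon\sum_{s=1}^S(D-s)\sim\epsilon SD$. It is the average of $W|\Xi\rangle\langle\Xi|$ over the local unitaries $e^{i\phi(a-b)}$, where $\Xi$ is the unit vector along $\sum_{0<|s|\le S}u_s$.

Before normalization, the coefficient matrix of $\Xi$ is a band of ones with squared Hilbert–Schmidt norm $\sim2SD$. Apart from $O(S)$ rows at the ends, where they are no larger, the entries of its square are $(2S-|a-b|)_++O(1)$. The reduced purity of $\Xi$ is therefore asymptotic to $(16DS^3/3)/(2SD)^2=4S/(3D)$, and

$$
C(\Xi)=1-\left[\tfrac23+o(1)\right]S/D .
$$

Equations (21) and (22) at $\delta=0$ give $(v/D)\langle c|c\rangle\le v-W+[\tfrac12+o(1)]\epsilon S^2$. By convexity and $C\le1$,

$$
C(\rho')\le\frac vD\langle c|c\rangle+W\,C(\Xi)\le v-\left[\tfrac16-o(1)\right]\epsilon S^2 .
$$

Since $\epsilon S^2\sim(1-v)D^{-2/3}$ and $C(\rho_v)=v-O(1/D)$, this proves the lower bound in Eq. (3).

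### D. Other pump geometries

The limit just found concerns equally spaced beams on a line. At the opposite extreme are the non-redundant arrays familiar from coherence measurements [21], in which all pairwise separations differ (see also Ref. [22] for single photons). Behind a mask that transmits only the pumped cells, every sector $s\ne0$ of such an array has dimension at most one. Then $F=[f(0)-1+P_0]/D$ exactly, but the line is at least $D(D-1)/2$ cells long. Dark fringes allow nearly the same accuracy with a much shorter array.

Label $D=L^m$ paths by $\mathbf a\in\{0,\dots,L-1\}^m$. For $m=2$ this is a square array of beams. For any $m$, the paths can be placed on a line, in the masked cells $\sum_{i=1}^ma_i(2L-1)^{i-1}$, which span at most $2^{m-1}D$ cells. Distinct vector differences give distinct separations. The measured pattern thus yields every $\operatorname{tr}(\rho V_{\boldsymbol\delta})$, and hence the $m$-variable version of $f$.

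A vector in sector $\mathbf s$, summed over all coordinates except $a_i$, vanishes on $|s_i|$ consecutive values of $a_i$. The derivation of Eq. (12) then applies on $\mathbb Z_L$ and gives

$$
N_i:=\frac1D\sum_{n=1}^{L-1}\omega_n\,f\Big(\frac{2\pi n}L\mathbf e_i\Big)\ge\frac1L\sum_{\mathbf s}(|s_i|+1-K)_+B_{\mathbf s}.
$$

Here $\mathbf e_i$ is the unit vector of axis $i$, and $\omega_n$ and $\gamma_s$ are defined with $L$ in place of $D$. Since $(1-\sum_ix_i)_+\le\prod_i(1-x_i)_+$ for $x_i\ge0$, every state satisfies

$$
F\ge B-\Lambda\sum_{i=1}^mN_i-\sum_{\mathbf s\ne0}P_{\mathbf s}\prod_{i=1}^m\gamma_{s_i}. \tag{24}
$$

On $\rho_v$, the estimates used for Eq. (15) bound the loss by $(1-v)[m\Lambda L/K+(2K+L/\Lambda)^m]/D$. For $L\ge2^m$ we may choose $4K=(16L^2)^{1/(m+2)}$ and $\Lambda=L/(2K)$, which gives

$$
\Delta_F\le(1-v)\Big(1+\frac m2\Big)\Big(\frac{16}D\Big)^{m/(m+2)} . \tag{25}
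$$

For a square array the loss is at most $8(1-v)/\sqrt D$, whereas the method of Ref. [11] loses about $4(1-v)/9$. With $100\times100$ paths and $v=0.3$, that method and the two-basis witness are both trivial. Equation (25) certifies $k\ge2440$, and the true value is 3001.

For $L=2^m$, that is, $m=\sqrt{\log_2D}$, the line has length $D^{1+o(1)}$. The certified Schmidt number is then within $(1+m/2)4^m+1=D^{o(1)}$ of the true one.

## IV. Conclusion

The two lens settings of Ref. [3] suffice to quantify the entanglement of Gaussian-path qudits with no purity assumption and with a loss that vanishes at large dimension, at any nonzero visibility in white noise. The constant loss of the previous analysis disappears once the dark fringes are taken into account. For equally spaced beams, the smallest possible loss is of order $D^{-1/3}$ for the fidelity and the normalized negativity, and of order $D^{-2/3}$ for the concurrence.

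We have not determined the optimal constants. It also remains open whether the $D^{2/3}$ correction to the Schmidt number in Eq. (16) is necessary, and whether Eq. (25) is sharp for $m\ge2$. Since the derivations use only site populations and the pattern (7), they apply equally to multi-slit qudits and to two distinguishable atoms in a lattice.

## References

1. M. Erhard, M. Krenn, and A. Zeilinger, Nat. Rev. Phys. **2**, 365 (2020).
2. S. Ecker *et al.*, Phys. Rev. X **9**, 041042 (2019).
3. G. F. Borges, R. D. Baldijão, A. A. Matoso, and S. Pádua, arXiv:2101.04870.
4. X.-M. Hu *et al.*, Phys. Rev. Lett. **125**, 090503 (2020).
5. J. Bavaresco *et al.*, Nat. Phys. **14**, 1032 (2018).
6. M. Zhang *et al.*, arXiv:2611.33852.
7. S. Morelli, M. Huber, and A. Tavakoli, Phys. Rev. Lett. **131**, 170201 (2023).
8. N. K. H. Li, M. Huber, and N. Friis, arXiv:2406.04395.
9. N. D'Alessandro, A. Tavakoli, and S. Designolle, arXiv:2612.22907.
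10. S. Goel *et al.*, arXiv:2608.02439.
11. N. Euler and M. Gärttner, PRX Quantum **4**, 040338 (2023), arXiv:2305.07413.
12. A. Bergschneider *et al.*, Nat. Phys. **15**, 640 (2019).
13. C. H. Monken, P. H. Souto Ribeiro, and S. Pádua, Phys. Rev. A **57**, 3123 (1998).
14. C. Gneiting and K. Hornberger, Phys. Rev. Lett. **106**, 210501 (2011); M. A. D. Carvalho *et al.*, Phys. Rev. A **86**, 032332 (2012).
15. P. Rungta, V. Bužek, C. M. Caves, M. Hillery, and G. J. Milburn, Phys. Rev. A **64**, 042315 (2001).
16. B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301(R) (2000).
17. K. Chen, S. Albeverio, and S.-M. Fei, Phys. Rev. Lett. **95**, 040504 (2005).
18. P. Rungta and C. M. Caves, Phys. Rev. A **67**, 012307 (2003).
19. J. Moreno *et al.*, arXiv:2606.20396.
20. D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. **49**, 906 (1989).
21. Y. Mejía and A. I. González, Opt. Commun. **273**, 428 (2007).
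22. D. Curic, L. Giner, and J. S. Lundeen, arXiv:1906.04122.
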